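\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{sett}[thm]{Setting}

\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\EE}{E}
\DeclareMathOperator{\ED}{ED}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Der}{Der}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
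\newcommand{\MM}{\mathbb{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fL}{\mathfrak{L}}

\begin{document}
\title[The extension problem in homogeneous spaces]{The extension problem in affine homogeneous spaces and flexible varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of the Kaliman--Nori--Srinivas extension theorem for affine homogeneous spaces of semisimple groups without factors of rank one. In particular, we give conditions under which two closed embeddings into such a space differ by a special automorphism exactly when they are $\A^1$-homotopic. For general flexible varieties this fails already for lines, which answers a question of Feller and van Santen.
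\end{abstract}

\maketitle
{\footnotesize \tableofcontents}

\section*{Introduction}

The ground field $\bk$ is algebraically closed and has characteristic zero. This paper deals with the extension problem in the following form:

\smallskip
\noindent{\em given closed embeddings $f_0,f_1:Z\to X$, is there an automorphism $\alpha$ of $X$ with $f_1=\alpha\circ f_0$?}
\smallskip

For an affine scheme $Z$ of finite type put $\ED(Z)=\max(2\dim Z+1,\dim TZ)$, where $TZ$ is the Zariski tangent bundle. By the theorem of Kaliman, Nori and Srinivas (\cite{Ka91}, \cite{Sr}, see also \cite{Je87}) the answer is positive when $X=\A^n$ and $\ED(Z)<n$. One would like to have such a theorem for smooth affine flexible varieties. These are the varieties of dimension at least 2 on which the group $\SAut(X)$ generated by all $\G_a$-actions is transitive \cite{AFKKZ}.

Several cases are known. Lines embed uniquely into $\SL_m$ for $m\geq3$ \cite{Sta} and into connected complex linear algebraic groups of dimension at least 4 without nontrivial characters \cite{FS}. Lines in toric varieties are treated in \cite{Ka22}. Kaliman \cite{Ka20} proved uniqueness for embeddings of $\A^d$ into $\SL_m$ when $d\leq \frac m3-1$, and for embeddings of $Z$ into an affine quadric of dimension $n\geq5$ when $\ED(Z)+\dim Z<n$. Kaliman and Udumyan \cite{KU} showed how to pass from curves to their infinitesimal neighborhoods, provided that the problem is already solved for the curves themselves.

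We treat subschemes of any dimension in affine homogeneous spaces. Let $G$ be a simply connected semisimple group without simple factors of rank one, let $H\subset G$ be a reductive (possibly disconnected) subgroup, and let $X=G/H$. Put
$$\ell(X)=\tfrac12(\dim X-\rk G+\rk H).$$
For $R=\bk[Z]$ denote by $\EE(R)$ the subgroup of $G(R)$ generated by the $R$-points of the root subgroups. It acts pointwise on morphisms $Z\to X$. Our main result is the following (Theorem \ref{main.t1}).

\begin{thm}\label{int.t1}
Let $X=G/H$ be as above and let $Z$ be an affine scheme of finite type such that
\begin{equation}\label{int.eq1}
\ED(Z)<\dim X\quad\text{and}\quad \dim Z<\ell(X).
\end{equation}
Then any two closed embeddings $Z\to X$ in the same $\EE(R)$-orbit differ by an element of $\SAut(X)$.
\end{thm}

If $\rk G-\rk H\leq1$, the second inequality in \eqref{int.eq1} follows from the first, so the bound is exactly the classical one for $\A^n$. For arbitrary $H$ the second inequality holds as soon as $\dim X>3\dim Z$. For smooth $Z$ the theorem becomes a homotopy principle (Corollary \ref{app.c1}).

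\begin{thm}\label{int.t2}
Let \eqref{int.eq1} hold, let $Z$ be smooth and let $f_0,f_1:Z\to X=G/H$ be closed embeddings. Suppose that $f_0$ lifts to $G$ over a dense open subset of $Z$. Then $f_0$ and $f_1$ differ by an element of $\SAut(X)$ if and only if they are joined by a chain of homotopies $Z\times\A^1\to X$.
\end{thm}

The homotopies need be neither injective nor proper. The lifting assumption is automatic if $G\to X$ is Zariski locally trivial, and also if $Z$ is a curve and $H$ is connected. In two basic cases no obstruction remains (Corollaries \ref{app.c2} and \ref{app.c4}).

\begin{thm}\label{int.t3}
{\rm (1)} If $d<\ell(X)$, then $\A^d$ has only one closed embedding into $X=G/H$ up to $\SAut(X)$. In particular, this holds for lines whenever $\dim X\geq4$.

{\rm (2)} Let $Q_n\subset\A^{n+1}$, $n\geq4$, be a nonzero fiber of a non-degenerate quadratic form. Every isomorphism $Z_0\to Z_1$ of closed subschemes of $Q_n$ with $\ED(Z_0)<n$ extends to an automorphism of $Q_n$.
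\end{thm}

For $Q_{2d}$ both statements apply to $\A^{d-1}$ and their conclusions fail for $\A^d$ (Example \ref{flex.ex1}). Feller and van Santen asked whether the line embeds uniquely into every smooth flexible complex affine variety of dimension at least 4 \cite[Question 1.2]{FS}. The answer is negative, and therefore homogeneity cannot be replaced by flexibility in the results above.

\begin{thm}\label{int.t4}
For every $n\geq3$ the smooth flexible hypersurface
$$\{xy=w_1^n+\ldots+w_{n-1}^n-1\}\subset\C^{n+1}$$
contains two closed curves isomorphic to $\A^1$ such that no automorphism maps one onto the other.
\end{thm}

The obstruction here comes from zero-cycles. Fedorov \cite{Fe} has recently used zero-cycles in another way, to distinguish embeddings of $d$-folds with nontrivial $\CH_0$ into $\C^{2d+1}$.

Here is the idea of the proof of Theorem \ref{int.t1}. As in \cite{Ka91}, \cite{Sr} and \cite{FS}, we slide $Z$ along the orbits of a subgroup $U\simeq\G_a$. This is possible as long as the $U$-invariant functions give a closed embedding of $Z$. An element of $\EE(R)$ provides a sequence of such slides, but the intermediate maps can be very degenerate, even constant. The main difficulty is to restore their properness. For that we consider families of maps. The non-properness set of a general member has dimension at most $\dim Z$. On the other hand, along an arc going to infinity an infinitesimal change of the parameter can displace the limit point by a finite amount. For the families that we call robust these displacements fill an orbit of a maximal unipotent subgroup of $G$. Such an orbit has dimension at least $\ell(X)$, so the non-properness set is empty. It remains to connect $f_0$ with $f_1$ through robust families.

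Section 1 fixes the notation, and Section 2 explains when a slide is induced by an automorphism. Section 3 contains the criterion of properness. Robust families are constructed in Section 4, and the chains needed to connect them in Section 5. The main theorem is proved in Section 6 and applied in Section 7. Section 8, which is independent of the rest, contains the proof of Theorem \ref{int.t4}.

\section{Preliminaries}

\begin{sett}\label{pre.s1}
In Sections 1--7 the symbols $G$, $H$ and $X=G/H$ have the same meaning as in the Introduction, $n=\dim X$ and $\ell=\ell(X)$. Furthermore,
\begin{itemize}
\item[-] $T\subset B$ are a maximal torus and a Borel subgroup of $G$, and $U_\alpha$ are the root subgroups;
\item[-] $V$ and $V^-$ are the unipotent radicals of $B$ and of the opposite Borel subgroup, and $\fv\subset\fg$ are the Lie algebras of $V\subset G$;
\item[-] for a simple root $\gamma$, the group $V_\gamma$ (resp. $V_\gamma^-$) is the product of the $U_\alpha$ (resp. $U_{-\alpha}$) over all positive roots $\alpha\neq\gamma$;
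\item[-] $S=\SL_2$ acts on $X$ through a principal homomorphism $S\to G$ which sends $\lambda(t)={\rm diag}(t,t^{-1})$ into $T$ and the upper unitriangular group $U=\{u(q)\}$ into $V$. Thus $u(q)$ is a regular unipotent element for $q\neq0$, and $\lambda$ has weights at least 2 on $\fv$.
\end{itemize}
In Sections 1--6 we also fix a closed subscheme $Z\subset\A^m$ of dimension $d$ satisfying \eqref{int.eq1}. We denote by $z_1,\ldots,z_m\in R=\bk[Z]$ the coordinates, and by $R_j\subset R$ the space of polynomials of degree at most $j$ in them.
\end{sett}

A subgroup of $G$ conjugate to some $V_\gamma$ will be called {\em submaximal}. It has codimension one in a maximal unipotent subgroup and contains no regular unipotent element. Recall that orbits of unipotent groups in affine varieties are closed.

Embed $X$ equivariantly as a closed subvariety of a $G$-module $\MM$. Let $\MM_{\geq0}$ be the sum of the weight spaces of $\lambda$ with nonnegative weights, and put $X^+=X\cap\MM_{\geq0}$. This set is $B$-stable and contains all $U$-fixed points of $X$.

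\begin{lem}\label{pre.l1}
{\rm (i)} Every orbit in $X$ of a maximal unipotent (resp. submaximal) subgroup has dimension at least $\ell$ (resp. $\ell-1$).

{\rm (ii)} The codimension of $X^+$ in $X$ is at least $\ell$.

{\rm (iii)} One has $3\ell\geq n$.
\end{lem}

\begin{proof}
Let $V_H$ be a maximal unipotent subgroup of $H$. Then $\ell=\dim V-\dim V_H$. Stabilizers in a unipotent subgroup of $G$ have dimension at most $\dim V_H$, which gives (i).

Every irreducible component of $X^+$ contains a $\lambda$-fixed point $y=\lim_{t\to0}\lambda(t)x$. The weights of $\lambda$ are negative on $T_y(V^-y)$ and nonnegative on $T_yX^+$. Hence (ii) follows from (i).

For (iii) we may suppose that $V_H\subset V$. The group $V/[V,V]$ has dimension $\rk G$. The image of $V_H$ in it has codimension at most $\ell$ and dimension at most $\dim V_H/[V_H,V_H]\leq\rk H$. Thus $n-2\ell=\rk G-\rk H\leq\ell$.
\end{proof}

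For a $\bk$-algebra $\Lambda$ let $\EE(\Lambda)\subset G(\Lambda)$ be generated by all $U_\alpha(\Lambda)$. It contains $G(\bk)$, and hence the $\Lambda$-points of every unipotent subgroup of $G$.

\begin{lem}\label{pre.l2}
The group $\EE(\Lambda)$ is generated by the subgroups $U_{\pm\gamma}(\Lambda)$ with $\gamma$ simple. It is also generated by $G(\bk)$ and $U(\Lambda)$.
\end{lem}

\begin{proof}
The groups $U_{\pm\gamma}(\bk)$ generate $G(\bk)$, and each root is conjugate to a simple one. This gives the first claim. Let $E'$ be generated by $G(\bk)$ and $U(\Lambda)$, and let $\fv=\bigoplus_{j\geq1}\fv_j$ be the grading by height. The group $E'$ contains $\exp(p\xi)$ for all $p\in\Lambda$ and all regular nilpotent $\xi\in\fv_1$, and these $\xi$ span $\fv_1$. Since $[\fv_1,\fv_j]=\fv_{j+1}$, taking commutators shows that $E'\cap\exp(\fv_{\geq j}\otimes\Lambda)$ maps onto $\fv_j\otimes\Lambda$ for every $j$. So $E'$ contains $V(\Lambda)$ and its $G(\bk)$-conjugates.
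\end{proof}

\begin{nota}\label{pre.n1}
A nilpotent element $\xi\in\fg$ defines a locally nilpotent vector field on $X$. For $h\in\bk[X]$ with $\xi(h)=0$ its replica $h\xi$ defines the automorphism $x\mapsto\exp(h(x)\xi)x$. Let $\Gamma\subset\SAut(X)$ be generated by all such automorphisms. It contains the image of $G(\bk)$. For morphisms $f,f':Z\to X$ we write $f\sim f'$ if $f'=\alpha\circ f$ for some $\alpha\in\Gamma$. Composing $f$ with the automorphism above multiplies it by $\exp(f^*(h)\xi)$. Hence $f\sim f'$ implies $f'\in\EE(R)f$.
\end{nota}

\begin{defi}\label{pre.d1}
A {\em family} over a smooth irreducible affine variety $P$ is a morphism $F:P\times Z\to X$. Its members are denoted by $F_\pi$, $\pi\in P$. For a closed subscheme $\Sigma\subset Z$ of length 1 or 2 let $X^\Sigma$ be the variety of morphisms $\Sigma\to X$. It is isomorphic to $X$, $X\times X$ or $TX$. We call $F$ {\em transversal} if there is a dense open subset of $P$ on which all the maps
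$$P\to X^\Sigma,\quad\pi\mapsto F_\pi|_\Sigma$$
are submersions.
\end{defi}

If $F$ is transversal and $g\in G(\bk[P']\otimes R)$ depends only on a new parameter in $P'$, then the family $gF$ over $P'\times P$ is transversal. Indeed, each value of $g$ acts on $X^\Sigma$ by an automorphism.

\begin{lem}\label{pre.l3}
For every closed embedding $f:Z\to X$ there is a transversal family $F\in\EE(\bk[P]\otimes R)f$ such that $F_\pi\sim f$ for all $\pi\in P$.
\end{lem}

\begin{proof}
The $\Gamma$-conjugates of the replicas in Notation \ref{pre.n1} form a set closed under conjugation and taking replicas, and $\Gamma$ is transitive on $X$. By \cite[Theorems 2.2 and 4.14, Remark 4.16]{AFKKZ}, $\Gamma$ is also transitive on pairs of distinct points and on nonzero tangent vectors. Hence there is a perfect family in the sense of \cite[Definition 1.10 and Example 1.12]{KU}, see also \cite[Proposition 1.7]{Ka20}. This is a product $\alpha_\pi$, $\pi\in P=\A^r$, of flows of vector fields from our set with the following property. On a fixed dense open subset of $P$, the map $\pi\mapsto\alpha_\pi(y)$ is a submersion whenever $y$ is a point, a pair of distinct points or a nonzero tangent vector. Put $F_\pi=\alpha_\pi\circ f$. The computation in Notation \ref{pre.n1} shows that $F\in\EE(\bk[P]\otimes R)f$.
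\end{proof}

\begin{conv}\label{pre.conv1}
In Sections 2--5 the field $\bk$ is uncountable. A property holds for {\em very general} $\pi\in P$ if it holds on a countable intersection of dense open subsets. A family over $P$ is also viewed as a family over any product $P'\times P$. We write $F\approx F'$ if $F_\pi\sim F'_\pi$ for very general values $\pi$ of all the parameters involved. If a property of $\pi$ holds for very general $(\pi',\pi)\in P'\times P$, then it holds for very general $\pi$. So $\approx$ is transitive even when the middle family has additional parameters.
\end{conv}

\section{Sliding along a regular unipotent subgroup}

Put $\cO=\bk[[t]]$ and $K=\bk((t))$. An {\em end} of $Z$ is a point $\zeta\in Z(K)\setminus Z(\cO)$. We denote by $|\zeta|\geq1$ the largest pole order of the series $z_j(\zeta)$.

\begin{defi}\label{sl.d1}
A morphism $f:Z\to X$ is {\em good} if
\begin{itemize}
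\item[(a)] $f(Z)\cap X^+=\emptyset$;
\item[(b)] the map $U\times Z\to X$, $(u,z)\mapsto uf(z)$, is injective on points and on tangent spaces;
\item[(c)] $sf(\zeta)\notin X(\cO)$ for every end $\zeta$ and every $s\in S(K)$.
\end{itemize}
\end{defi}

\begin{prop}\label{sl.p1}
If $f$ is good, then $f^*:\bk[X]^U\to R$ is surjective. In particular, $f$ is a closed embedding and $u(p)f\sim f$ for every $p\in R$.
\end{prop}

\begin{proof}
We use the classical transfer from $U$-invariants to $S$-invariants. Let $e_1\in\A^2$ be the first basis vector, whose stabilizer in $S$ is $U$. By (b) the $S$-equivariant morphism
$$\iota:S\times Z\to X\times\A^2,\quad(s,z)\mapsto(sf(z),se_1)$$
is injective on points and on tangent spaces. To see that it is proper, let $\iota(s,\zeta)$ be an $\cO$-point, where $s\in S(K)$ and $\zeta\in Z(K)$. Then $\zeta\in Z(\cO)$ by (c). Assume that $s\notin S(\cO)$, and write $s=k_1\lambda(t^a)k_2$ with $k_i\in S(\cO)$ and $a>0$. The components of negative weight of $k_2(0)e_1$ and of $k_2(0)f(\zeta(0))$ must vanish. The first condition says that $k_2(0)$ is upper triangular. The second then gives $f(\zeta(0))\in X^+$, contrary to (a).

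Thus $\iota$ is a closed embedding. As $S$ is reductive, each $p\in R=\bk[S\times Z]^S$ is the pullback of some $\varphi\in\bk[X\times\A^2]^S$. The function $h(x)=\varphi(x,e_1)$ is $U$-invariant and $f^*(h)=p$. The automorphism $x\mapsto u(h(x))x$ transforms $f$ into $u(p)f$.
\end{proof}

\begin{lem}\label{sl.l1}
A general member of a transversal family satisfies {\rm (a)} and {\rm (b)}.
\end{lem}

\begin{proof}
Shrink $P$ so that all maps in Definition \ref{pre.d1} are submersions. The pairs $(\pi,z)$ with $F_\pi(z)\in X^+$ form a set of dimension at most $\dim P+d-\ell<\dim P$. This gives (a), and $U$ acts freely outside $X^+$.

The pairs of points in a common $U$-orbit have codimension at least $n-1>2d$ in $X\times X$. So a general $F_\pi$ sends distinct points to distinct orbits. Likewise, the vectors tangent to $U$-orbits have codimension at least $n-1\geq\dim TZ$ in $TX$. Hence the pairs $(\pi,\eta)$, where $0\neq\eta\in TZ$ and $dF_\pi(\eta)$ is such a vector, form a set of dimension at most $\dim P$. This set is stable under rescaling of $\eta$, so its image in $P$ is not dense. This proves (b).
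\end{proof}

\section{Properness}

It remains to control condition (c). We use a version with parameters of the non-properness set of Jelonek \cite{Je93}.

\begin{lem}\label{prop.l1}
Let $Y$ be an affine scheme of finite type and $\Phi:P\times Y\to X$ a morphism. For $\pi\in P$ let $N_\pi\subset X$ be the closure of the set of all points $\Phi(\pi',y)(0)$, where
$$\pi'\in P(\cO),\quad\pi'(0)=\pi,\quad y\in Y(K)\setminus Y(\cO),\quad\Phi(\pi',y)\in X(\cO).$$
Then $\dim N_\pi\leq\dim Y-1$ for general $\pi$.
\end{lem}

\begin{proof}
Let $\bar Y$ be a completion of $Y$, and let $\Delta$ be the closure of the graph of $\Phi$ in $P\times\bar Y\times X$. The part $\Delta'$ of $\Delta$ over $\bar Y\setminus Y$ has dimension less than $\dim P+\dim Y$. So its fiber over a general $\pi$ has dimension less than $\dim Y$. The image of this fiber in $X$ contains $N_\pi$.
\end{proof}

\begin{defi}\label{prop.d1}
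(1) For a family $F$, a point $\pi\in P$ and an end $\zeta$, the {\em set of variations} $\cM(\pi,\zeta)$ consists of all $g\in G(K)$ such that $gF(\pi,\zeta)=F(\pi',\zeta)$ for some $\pi'\in P(\cO)$ with $\pi'(0)=\pi$.

(2) For $\cM\subset G(K)$ let $\red\cM$ be the image of $\cM\cap G(\cO)$ in $G(\bk)$. We call $\cM$ {\em thick} if $\red(g\cM g^{-1})$ contains a submaximal subgroup for every $g\in G(K)$.
\end{defi}

\begin{prop}\label{prop.p1}
Let $F$ be a family and let $\pi\in P$ be very general. There are no end $\zeta$ and element $s\in S(K)$ such that $sF_\pi(\zeta)\in X(\cO)$ and $\red(s\cM(\pi,\zeta)s^{-1})$ contains a submaximal subgroup.
\end{prop}

\begin{proof}
For integers $a$, $b\geq1$ and $1\leq j\leq m$ consider
\begin{gather*}
Y=\{(z,\tau,q)\in Z\times\G_m\times\A^1\mid z_j\tau^b=1\},\\
\Phi(\pi,z,\tau,q)=u(q)\lambda(\tau^a)F(\pi,z).
\end{gather*}
Here $\dim Y\leq d+1$. So for very general $\pi$ Lemma \ref{prop.l1} gives $\dim N_\pi\leq d$ for all $(a,b,j)$ at once. Each $N_\pi$ is $U$-stable, because one can add a constant to $q$.

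Assume that $\zeta$ and $s$ exist. Put $b=|\zeta|$, and choose $j$ and a uniformizer $\tau\in\cO$ with $z_j(\zeta)\tau^b=1$. The conditions on $s$ are invariant under left multiplication by $S(\cO)$. By the Iwasawa decomposition we may therefore take $s=u(q)\lambda(\tau^a)$ with $q\in K$ and $a\in\mathbb Z$. Put $x=sF_\pi(\zeta)$. For $g\in s\cM(\pi,\zeta)s^{-1}\cap G(\cO)$ the $\cO$-point $gx$ has the form $\Phi(\pi',\zeta,\tau,q)$ with $\pi'(0)=\pi$. Consequently $N_\pi$ contains the orbit $V'x(0)$ of a submaximal subgroup $V'$.

This orbit is closed, irreducible and of dimension at least $\ell-1\geq d$. Hence it is an irreducible component of $N_\pi$, and so it is $U$-stable. Let $J\subset G$ be the identity component of the stabilizer of this subvariety. It contains $V'$ and regular unipotent elements. No such element is conjugate into $V'$, so $V'$ is not a maximal unipotent subgroup of $J$. Thus $J$ contains a maximal unipotent subgroup of $G$. Lemma \ref{pre.l1} now gives $\dim N_\pi\geq\ell>d$, a contradiction.
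\end{proof}

For $C\geq1$ let $G_C=\exp(t^C\fg(\cO))$ be the kernel of $G(\cO)\to G(\cO/t^C)$. The next lemma is our source of thick sets. It rests on the known behavior of the Cartan projection along a geodesic in a building (cf. \cite{KM}), which we verify directly.

\begin{lem}\label{prop.l2}
There is an integer $A\geq1$, depending only on $G$, with the following property. If $\fn$ is the Lie algebra of a submaximal subgroup and $C\geq1$, then the set $\cM=\exp(t^{-AC}\fn(\cO))\,G_C$ is thick.
\end{lem}

\begin{proof}
It suffices to treat the Lie algebra $\fn$ of $V_\gamma$ for a fixed simple root $\gamma$. Choose a cocharacter $\mu$ of $T$ with $\langle\gamma,\mu\rangle=0$ and $\langle\alpha,\mu\rangle>0$ for the other simple roots. Let $h$ be the largest weight of $\mu$ on $\fg$. Fix $g\in G(K)$ and put $g_a=g\mu(t^{-a})$. Factoring $G_C$ along $V_\gamma$ and the opposite parabolic subgroup, we see that $\mu(t^{-a})G_C\mu(t^a)\subset\cM$ for integers $0\leq a\leq AC/h$. For these $a$ we get $g_aG_Cg_a^{-1}\subset g\cM g^{-1}$.

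Write $g_a=k_1\kappa_a(t^{-1})k_2$ with $k_i\in G(\cO)$ and $\kappa_a$ dominant. The group $\red(g_aG_Cg_a^{-1})$ contains $k_1(0)U_\alpha k_1(0)^{-1}$ whenever $\langle\alpha,\kappa_a\rangle\geq C$. So we need an integer $a$ in the above range for which this inequality holds for all simple roots except at most one.

Adjoining roots of $t$ defines $\kappa_a$ for all rational $a$. For a fundamental weight $\varpi$, the number $\langle\varpi,\kappa_a\rangle$ is the largest pole order of a matrix entry of $g_a$ in the corresponding irreducible representation. Therefore it equals $\max_\chi(c_\chi+a\langle\chi,\mu\rangle)$, where $\chi$ runs over the weights of that representation and the $c_\chi$ do not depend on $a$. Thus $a\mapsto\kappa_a$ is piecewise affine, and the number of its break points is at most a constant $A_0$ depending only on $G$. Take $A\geq2h(A_0+1)$. Then $\kappa_a$ is affine on some interval $[a_0,a_0+2C]\subset[0,AC/h]$ with $a_0\in\mathbb Z$.

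We claim that its slope there is $w\mu$ for an element $w$ of the Weyl group. Let $I\subset G(\cO)$ be the preimage of $B$. By the affine Bruhat decomposition $g_{a_0}\in G(\cO)\sigma(t^{-1})I$ for some cocharacter $\sigma$. For rational $0<\varepsilon\leq1/h$ the elements of $\mu(t^\varepsilon)I\mu(t^{-\varepsilon})$ have no poles. Hence $\kappa_{a_0+\varepsilon}$ is the dominant conjugate of $\sigma+\varepsilon\mu$, which proves the claim.

The integer $\langle\alpha,w\mu\rangle$ vanishes only for $\alpha=\pm w\gamma$. For every other simple root, $\langle\alpha,\kappa_a\rangle$ is a nonnegative affine function on our interval with nonzero integer slope. Its value at $a=a_0+C$ is therefore at least $C$.
\end{proof}

\section{Robust families}

\begin{defi}\label{rob.d1}
A family $F$ is {\em robust} if it is transversal and $\cM(\pi,\zeta)$ is thick for all $\pi$ in a dense open subset of $P$ and all ends with $|\zeta|\geq A$.
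\end{defi}

\begin{prop}\label{rob.p1}
Let $F$ be a robust family over $P$. Then its very general member is good. If $g\in\EE(\bk[P']\otimes R)$ depends only on a new parameter, then $gF\approx F$ over $P'\times P$.
\end{prop}

\begin{proof}
If a pair $(s,\zeta)$ violates (c), then after the substitution $t\mapsto t^A$ we may suppose that $|\zeta|\geq A$. So the first claim follows from Lemma \ref{sl.l1} and Proposition \ref{prop.p1}.

By Lemma \ref{pre.l2} we have $g=g_r\cdots g_1$, where each $g_i$ lies in $G(\bk)$ or in $U(\bk[P']\otimes R)$. Every family $g_i\cdots g_1F$ is robust, since it is transversal and its sets of variations contain conjugates of those of $F$. Thus its very general member is good. By Proposition \ref{sl.p1} consecutive families are related by $\approx$.
\end{proof}

We give two constructions of robust families. The first one starts from a closed embedding.

\begin{prop}\label{rob.p2}
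For every closed embedding $f:Z\to X$ there is a robust family $F\in\EE(\bk[P]\otimes R)f$ with $F\approx f$.
\end{prop}

\begin{proof}
Choose a dominant morphism from a product of root subgroups to $G$, given by multiplication. Let $\Omega$ be a dense affine open subset of the product on which it is a submersion. Let $g_0,\ldots,g_m\in G$ be the images of independent parameters in $\Omega$. By smoothness, every element of $G_1g_j=g_jG_1$ is obtained by replacing the parameter of $g_j$ with an $\cO$-point centered at it. With $F'$ from Lemma \ref{pre.l3} put
$$F^0=g_0F',\qquad F^j=g_ju(z_j)F^{j-1}\quad(1\leq j\leq m).$$
These families are transversal, and they are obtained from $f$ by elements of the groups $\EE(\bk[P]\otimes R)$ for their parameter spaces $P$.

We show by induction that $F^j\approx f$, the case $j=0$ being clear. Suppose that $F^j\approx f$, so that a very general member $F^j_\pi$ is a closed embedding. If $sF^j_\pi(\zeta)\in X(\cO)$ for an end $\zeta$, then $s\notin S(\cO)$. Write $s=k_1\lambda(t^{-a})k_2$ with $k_i\in S(\cO)$ and $a>0$. Varying $g_j$ shows that $\cM(\pi,\zeta)\supset G_1$, and $\red(sG_1s^{-1})$ contains $k_1(0)Vk_1(0)^{-1}$. This is excluded by Proposition \ref{prop.p1}. Thus $F^j_\pi$ is good, and $F^{j+1}\approx F^j$ by Proposition \ref{sl.p1}.

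It remains to check that $F=F^m$ is robust. Let $z_j(\zeta)$ have a pole of order $b=|\zeta|\geq A$. Then $y=u(z_j(\zeta))$ has the form $k_1\lambda(t^b)k_2$ with $k_i\in S(\cO)$. Varying $g_j$ and $g_{j-1}$ shows that $\cM(\pi,\zeta)$ contains a conjugate of
$$y^{-1}G_1yG_1\supset k_2^{-1}\exp(t^{1-2b}\fv(\cO))\,G_1k_2 .$$
The last set is thick by Lemma \ref{prop.l2} with $C=1$.
\end{proof}

The second construction applies to any transversal family, even if its members are not proper.

\begin{defi}\label{rob.d2}
Let $V'$ be a maximal unipotent subgroup of $G$ with Lie algebra $\fv'$. A finite-dimensional Lie $\bk$-subalgebra $\fL\subset\fv'\otimes R$ defines a unipotent algebraic group $\cV=\exp\fL\subset V'(R)$. We call $\cV$ a {\em $D$-large group} if $\fL\supset\fn\otimes R_D$, where $\fn\subset\fv'$ is the Lie algebra of a submaximal subgroup.
\end{defi}

Since $\fv'\otimes R$ is nilpotent, each of its finite-dimensional subspaces lies in the Lie algebra of a $D$-large group. When $v$ is a parameter running over $\cV$, we regard it as an element of $V'(\bk[\cV]\otimes R)\subset\EE(\bk[\cV]\otimes R)$.

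\begin{prop}\label{rob.p3}
For every transversal family $F$ over $P$ there is a number $D(F)$ such that the following holds for all $D\geq D(F)$ and all $D$-large groups $\cV$ and $\cV'$.

{\rm (i)} The family $vF$ over $\cV\times P$ is robust.

{\rm (ii)} One has $vF\approx v'F$ over $\cV\times\cV'\times P$.
\end{prop}

\begin{proof}
(i) After shrinking $P$, the differential of $F$ along $P$ is a surjection of vector bundles on the affine scheme $P\times Z$. Hence for a basis $\xi_i$ of $\fg$ there are $c\geq1$ and $\partial_i\in\Der(\bk[P])\otimes R_{c-1}$ such that $\partial_i\circ F^*=F^*\circ\xi_i$ on $\bk[X]$.

Let $\zeta$ be an end, $b=|\zeta|$ and $\xi=\sum\varepsilon_i\xi_i\in t^{cb}\fg(\cO)$. Then $\partial=\sum\varepsilon_i\partial_i(\zeta)$ lies in $\Der(\bk[P])\otimes t\cO$. For $\pi\in P$ the homomorphism
$$\bk[P]\to\cO,\quad\varphi\mapsto\sum_{r\geq0}\frac{(\partial^r\varphi)(\pi)}{r!}$$
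is a point $\pi'\in P(\cO)$ with $\pi'(0)=\pi$ and $F(\pi',\zeta)=\exp(\xi)F(\pi,\zeta)$. So the set of variations of $F$ at $(\pi,\zeta)$ contains $G_{cb}$.

Now let $z_j(\zeta)$ have a pole of order $b$. For $\eta\in t\fn(\cO)$ the element $v\exp(z_j^D\eta)$ is an $\cO$-point of $\cV$ centered at $v$. Varying both parameters, we find that the set of variations of $vF$ contains
$$v(\zeta)\exp(t^{1-Db}\fn(\cO))\,G_{cb}\,v(\zeta)^{-1}.$$
By Lemma \ref{prop.l2} it is thick if $D\geq D(F):=Ac+1$.

(ii) Suppose first that $\cV\subset\cV'$. By (i) and Proposition \ref{rob.p1} we have $vF\approx v'vF$. Since $(v,v',\pi)\mapsto(v,v'v,\pi)$ is an automorphism of the parameter space, $vF\approx v'F$. Next, two $D$-large subgroups of the same $V'(R)$ are contained in a third one, so the claim holds for them. Finally, the Bruhat decomposition shows that any two maximal unipotent subgroups of $G$ are joined by a finite sequence in which neighbors $V'$ and $V''$ share a submaximal subgroup. If $\fn$ is its Lie algebra, then $\fn\otimes R_D$ generates the Lie algebra of a $D$-large group lying in both $V'(R)$ and $V''(R)$. The general case follows by transitivity.
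\end{proof}

\section{Chains of transversal families}

\begin{defi}\label{ch.d1}
Two families over $P$ are {\em linked} if they are the first and the last term of a sequence of transversal families $F^0,\ldots,F^r$ over $P$ with $F^i=x_iF^{i-1}$, where $x_i\in U_{\alpha_i}(\bk[P]\otimes R)$ for some roots $\alpha_i$.
\end{defi}

The rearrangement of factors in the next proof is familiar from Tavgen's rank reduction \cite{Ta}.

\begin{prop}\label{ch.p1}
Let $F$ and $F'$ be transversal families over $P$ such that $F'\in\EE(\bk[P]\otimes R)F$. Then they are linked over $L\times P$ for some affine space $L$.
\end{prop}

\begin{proof}
Denote by $\Pi$ the multiplication map from any product of subgroups to $G$. For a simple root $\gamma$ the subgroup generated by $V_\gamma$ and $V_\gamma^-$ is normalized by $U_{\pm\gamma}$, so it is normal in $G$. Since no simple factor has rank one, this subgroup is $G$. Hence for some $M_0$ all the maps $\Pi:(V_\gamma\times V_\gamma^-)^{M_0}\to G$ are generically submersive. Put $M=(d+1)M_0$ and
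$$W=(V\times V^-)^M,\quad W'_\gamma=(U_\gamma\times U_{-\gamma})^M,\quad W''_\gamma=(V_\gamma\times V^-_\gamma)^M .$$
A point of $W''_\gamma$ is critical for $\Pi$ only if each of its $d+1$ consecutive blocks is critical. So the critical locus has codimension greater than $d$. Write each component of $w\in W$ as a product of elements of $U_{\pm\gamma}$ and $V_\gamma$ or $V^-_\gamma$, and move the former to the left. This gives an isomorphism of varieties
$$W\simeq W'_\gamma\times W''_\gamma,\quad w\mapsto(w',w''),\quad\text{with}\quad\Pi(w)=\Pi(w')\Pi(w'').$$

Identify $W$ with an affine space, and let $L$ be the space of affine maps $\A^m\to W$. Call a morphism $\omega:L\times P\times Z\to W$ {\em free} if the induced map $L\to W^\Sigma$ is a submersion for every $\pi\in P$ and every $\Sigma$ as in Definition \ref{pre.d1}. For instance, $\omega_0(l,\pi,z)=l(z)$ is free.

\smallskip
{\em Claim 1. If $\omega$ is free and $\Phi$ is a transversal family over $P$, then $\Phi$ and $\Pi(\omega)\Phi$ are linked.}

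Over a dense open subset of $P$ all maps $L\times P\to W^\Sigma\times X^\Sigma$ induced by $(\omega,\Phi)$ are submersions. Hence $\varphi(\omega)\Phi$ is transversal for every morphism $\varphi:W\to G$. Write $\Pi$ as a product of morphisms from $W$ to root subgroups, and let $\varphi$ run through the partial products.

\smallskip
{\em Claim 2. Let $\omega$ be free, let $\Phi$ be any family over $P$ and let $x\in U_{\pm\gamma}(\bk[P]\otimes R)$ with $\gamma$ simple. Then $\Pi(\omega)\Phi$ is linked with $\Pi(\tilde\omega)x\Phi$ for some free $\tilde\omega$.}

Write $\omega=(\omega',\omega'')$ using the isomorphism above, and put $\tilde\omega=(\omega',x\omega''x^{-1})$, the conjugation being componentwise. It is free because it differs from $\omega$ by an automorphism of $W\times P\times Z$ over $P\times Z$. Starting from $\Pi(\omega')\Pi(\omega'')\Phi$, remove the factors of $\Pi(\omega')$ one at a time, multiply by $x$, and put the factors back. The result is
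$$\Pi(\omega')\,x\,\Pi(\omega'')\Phi=\Pi(\tilde\omega)\,x\,\Phi.$$
Every family in this sequence has the form $\varphi(\omega',\pi,z)\Pi(\omega'')\Phi$ for a morphism $\varphi$ to $G$. Since $\omega$ is free and $\dim Z=d$, for general $(l,\pi)$ the set $\omega''(l,\pi,Z)$ misses the critical locus of $\Pi$. At such $(l,\pi)$ each map $L\to X^\Sigma$ factors as $L\to W^\Sigma\to X^\Sigma$, with both maps submersive at the relevant points. So all these families are transversal, and the claim is proved.

\smallskip
By Lemma \ref{pre.l2}, $F'=x_r\cdots x_1F$ with each $x_i$ as in Claim 2. Claim 1 links $F$ with $\Pi(\omega_0)F$. Applying Claim 2 $r$ times links the latter with $\Pi(\omega_r)F'$ for a free $\omega_r$, and Claim 1 links this family with $F'$.
\end{proof}

\section{Main Theorem}

\begin{thm}\label{main.t1}
Let $\bk$ be any algebraically closed field of characteristic zero, and let Setting \ref{pre.s1} hold. Two closed embeddings $f_0,f_1:Z\to X$ differ by an element of $\Gamma$ if and only if $f_1\in\EE(R)f_0$.
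\end{thm}

\begin{proof}
Necessity was observed in Notation \ref{pre.n1}. Conversely, let $f_1\in\EE(R)f_0$. An identity $f_1=\alpha\circ f_0$, in which $\alpha$ is a product of a given number of generators of $\Gamma$ of bounded degree, is a system of polynomial equations over $\bk$ in finitely many unknowns. If it has a solution over an extension of $\bk$, then it has one over $\bk$. So we may suppose that $\bk$ is uncountable.

Apply Proposition \ref{rob.p2} to $f_0$ and $f_1$, and view the two robust families over the product of their parameter spaces. They satisfy the assumption of Proposition \ref{ch.p1}. We obtain transversal families $F^0,\ldots,F^r$ over a common variety $P$ such that $F^0$ and $F^r$ are robust and
$$F^0\approx f_0,\qquad F^r\approx f_1,\qquad F^i=x_iF^{i-1},\quad x_i\in U_{\alpha_i}(\bk[P]\otimes R).$$
Take $D\geq\max_iD(F^i)$. The coefficients of the elements $x_i(\pi)\in U_{\alpha_i}(R)$, $\pi\in P$, span a finite-dimensional subspace of $R$. Hence some $D$-large group $\cV_i$ contains all $x_i(\pi)$. Let $v_i$ and $v_i'$ be independent parameters in $\cV_i$.

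Proposition \ref{rob.p3}(ii) gives $v_iF^{i-1}\approx v_i'F^{i-1}$. The substitution $v_i'\mapsto v_i'x_i(\pi)$ is an automorphism of the parameter space, and therefore $v_iF^{i-1}\approx v_i'F^i$. The same proposition gives $v_i'F^i\approx v_{i+1}F^i$ for $i<r$. Using Proposition \ref{rob.p1} at both ends, we get
$$f_0\approx F^0\approx v_1F^0\approx v_1'F^1\approx v_2F^1\approx\cdots\approx v_r'F^r\approx F^r\approx f_1 .$$
A very general value of the parameters yields $f_0\sim f_1$.
\end{proof}

We do not treat groups with simple factors of rank one, and the following question remains open.

\smallskip
{\bf Question.} {\em Can the inequality $\dim Z<\ell(X)$ be dropped from Theorem \ref{main.t1} when $\rk G-\rk H\geq2$?}

\section{Applications}

Call two morphisms $Z\to X$ {\em homotopic} if they are joined by a finite chain of morphisms $Z\times\A^1\to X$. We need four known facts. In them $H^0$ is a connected reductive $\bk$-group and $Z$ is smooth and affine, with $R=\bk[Z]$.

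\begin{itemize}
\item[(T1)] For a field $\bk'\supset\bk$, every $H^0$-torsor over $\A^1_{\bk'}$ is pulled back from $\bk'$ (\cite{RR}, combined with Steinberg's theorem).
\item[(T2)] A generically trivial $H^0$-torsor over a smooth variety is Zariski locally trivial \cite{CTO}.
\item[(T3)] A Zariski locally trivial $H^0$-torsor over $Z\times\A^1$ is pulled back from $Z$ \cite[Section 3.3]{AHW}.
\item[(T4)] For $G$ as in Setting \ref{pre.s1} one has $G(R[t])=\EE(R[t])\,G(R)$ \cite[Theorem 1.3]{St}.
\end{itemize}

\begin{prop}\label{app.p1}
Let $Z$ be smooth and affine, and let $f_0,f_1:Z\to X$ be homotopic morphisms. If $f_0$ lifts to $G$ over a dense open subset of $Z$, then $f_1\in\EE(R)f_0$.
\end{prop}

\begin{proof}
The lifting property is preserved by $\EE(R)$, so it suffices to consider one homotopy $F:Z\times\A^1\to X$. Let $\cE$ be the pullback of the $H$-torsor $G\to X$ under $F$, and let $H^0$ be the identity component of $H$. In characteristic zero the finite \'etale cover $\cE/H^0$ of $Z\times\A^1$ is pulled back from $Z$. The lift of $f_0$ gives a rational section of this cover over $Z\times0$. It extends to $Z\times 0$ by normality, and then to $Z\times\A^1$. We get an $H^0$-torsor $\cE^0\subset\cE$ which is trivial at the generic points of $Z\times0$. It is generically trivial by (T1). By (T2) and (T3) it is pulled back from $Z$, and hence so is $\cE$.

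Thus $F$ and the constant homotopy $f_0$ are induced by two $H$-equivariant morphisms $\psi,\psi_0:\cE\to G$. The product $\psi\psi_0^{-1}$ is $H$-invariant. It defines $g\in G(R[t])$ with $F=gf_0$. Then $f_1=g(1)g(0)^{-1}f_0$, and $g(1)g(0)^{-1}\in\EE(R)$ by (T4).
\end{proof}

Composition with an element of $\SAut(X)$ does not change the homotopy class. Combining this with Theorem \ref{main.t1} gives Theorem \ref{int.t2}.

\begin{cor}\label{app.c1}
Under the assumptions of Theorem \ref{int.t2} the following are equivalent:
{\rm (i)} $f_1=\alpha\circ f_0$ for some $\alpha\in\SAut(X)$;
{\rm (ii)} $f_0$ and $f_1$ are homotopic;
{\rm (iii)} $f_1\in\EE(R)f_0$.
\end{cor}

\begin{cor}\label{app.c2}
Let $d<\ell(X)$, which holds if $\dim X>3d$. Then the closed embeddings $\A^d\to X$ form a single $\SAut(X)$-orbit.
\end{cor}

\begin{proof}
The remark on $3d$ is Lemma \ref{pre.l1}(iii). An embedding exists because every $V$-orbit is a closed affine space of dimension at least $\ell$. Each morphism $\A^d\to X$ is homotopic to a constant one. Constant morphisms lift to $G$ and form one $G(\bk)$-orbit. By Proposition \ref{app.p1} there is only one $\EE(R)$-orbit. Since $\ED(\A^d)=2d+1<2\ell\leq n$, Theorem \ref{main.t1} applies.
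\end{proof}

If $H$ is connected, then $X$ has an invariant volume form. By \cite[Theorem 8.3]{KU}, in a smooth flexible variety of dimension at least 4 with a volume form, uniqueness of embeddings of the line up to $\SAut(X)$ implies the extension property for isomorphisms of infinitesimal neighborhoods of lines with Jacobian 1 (in the sense of \cite[Definition 8.2]{KU}). So we obtain a counterpart of \cite[Theorem 0.1]{KU} for homogeneous spaces.

\begin{cor}\label{app.c3}
Let $H$ be connected and $\dim X\geq4$. Then every isomorphism with Jacobian 1 between the $k$th infinitesimal neighborhoods of two closed embedded lines in $X$ is induced by an element of $\SAut(X)$.
\end{cor}

For quadrics $Z$ need not be smooth or reduced.

\begin{cor}\label{app.c4}
If $n\geq4$ and $Z$ is an affine scheme of finite type with $\ED(Z)<n$, then any two closed embeddings $Z\to Q_n$ differ by an element of $\SAut(Q_n)$.
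\end{cor}

\begin{proof}
We have $Q_n=\Spin_{n+1}/\Spin_n$, the group $\Spin_{n+1}$ is simple of rank at least 2, and $\ell=\lfloor n/2\rfloor>d=\dim Z$. By Theorem \ref{main.t1} it suffices to show that $\EE(R)$ is transitive on $Q_n(R)$. Write the equation of $Q_n$ as $x\cdot y=1$ if $n=2r-1$, and as $x\cdot y+w^2=1$ if $n=2r$, where $x,y\in\A^r$. The transformations $y\mapsto y+Mx$ with $M$ skew-symmetric over $R$ come from $\EE(R)$. If $b\cdot x=1$ and $c\cdot x=0$, then $c=(cb^{\top}-bc^{\top})x$. So for unimodular $x$ these transformations take $y$ to any $y'$ with $x\cdot y'=x\cdot y$.

Let $n=2r-1$. Then $x$ is unimodular and $r\geq d+2$. By the stable range theorem \cite{Ba}, elementary matrices of size $r$, acting dually on $y$, take $x$ to the first basis vector. After that we can take $y$ to the first basis vector as well.

Let $n=2r$. The subvariety $\{x=0\}\subset Q_n$ has codimension $r>d$. After a general translation by $G(\bk)$ the image of $Z$ misses it, that is, $x$ is unimodular. For $a\in R^r$ the transformation
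$$(x,y,w)\mapsto(x,\ y-(2w+a\cdot x)a,\ w+a\cdot x)$$
comes from $\EE(R)$, and it allows us to make $w=1$. Then $x\cdot y=0$, so we can make $y=0$. The same transformation with $x$ and $y$ interchanged, and with $a=x/2$, takes $(x,0,1)$ to $(0,0,1)$.
\end{proof}

\section{Non-homogeneous case}

The class of a closed subvariety in a Chow group is preserved by proper homotopies, but it can change under arbitrary ones. This is the source of our examples.

\begin{lem}\label{flex.l1}
Let $p\in\bk[w_1,\ldots,w_{n-1}]$ define a smooth reduced hypersurface $Y\subset\A^{n-1}$, and let $X=\{xy=p(w)\}\subset\A^{n+1}$. For $1\leq i\leq n-2$ the assignment $[C]\mapsto[\{x=0,\ w\in C\}]$ is an isomorphism $\CH_{i-1}(Y)\to\CH_i(X)$.
\end{lem}

\begin{proof}
The variety $\tilde X=\{xy_1=p(w)y_0\}\subset\A^n\times\PP^1$ is the blow-up of $\A^n$ along the smooth center $\{x=p=0\}\simeq Y$ of codimension 2. Since $\CH_i(\A^n)=0$, the blow-up formula \cite[Sections 3.3 and 6.7]{Fu} identifies $\CH_{i-1}(Y)$ with $\CH_i(\tilde X)$ by taking preimages in the exceptional divisor. Furthermore, $X=\{y_0\neq0\}$ and $\tilde X\setminus X\simeq\A^{n-1}$. As $\CH_i(\A^{n-1})=0$, the restriction $\CH_i(\tilde X)\to\CH_i(X)$ is an isomorphism.
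\end{proof}

\begin{proof}[Proof of Theorem \ref{int.t4}]
Take $\bk=\C$ and $p=w_1^n+\ldots+w_{n-1}^n-1$. The hypersurface $X$ is smooth and irreducible. It is flexible because it is a suspension over an affine space (\cite[Section 5]{KZ}, \cite[Theorem 0.2]{AKZ}).

The closure $\bar Y\subset\PP^{n-1}$ of $Y$ is a smooth hypersurface of degree $n$, so it has a nonzero regular form of top degree. By the generalized Mumford theorem \cite[Theorem 10.17]{Vo}, the group $\CH_0$ of a smooth complex projective variety with such a form is not supported on a proper closed subset. Hence $\CH_0(Y)\neq0$, and there is a point $a\in Y$ with $[a]\neq0$.

By Lemma \ref{flex.l1} the line $C_1=\{x=0,\ w=a\}$ has a nonzero class in $\CH_1(X)$. On the other hand, $X\cap\{x=1\}\simeq\A^{n-1}$ and $\CH_1(\A^{n-1})=0$. So a line $C_2$ in this divisor has class zero. No automorphism of $X$ can map $C_2$ onto $C_1$.
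\end{proof}

\begin{rem}\label{flex.r1}
Both lines are homotopic to constant maps, and hence to each other. Multiplying by $\A^{d-1}$ we obtain, for all $d\geq1$ and $n\geq d+2$, a smooth flexible complex affine $n$-fold with two inequivalent closed copies of $\A^d$. Thus no bound on the codimension gives a homotopy principle for all flexible varieties.
\end{rem}

\begin{exa}\label{flex.ex1}
Let $d\geq2$ and $Q_{2d}=\{x\cdot y+w^2=1\}$. Applying Lemma \ref{flex.l1} repeatedly gives $\CH_d(Q_{2d})\simeq\CH_1(Q_2)\simeq\mathbb Z$, with generator $\{x=0,\ w=1\}\simeq\A^d$. A linear subspace $\A^d$ of $\{x_1=1\}\simeq\A^{2d-1}$ has class zero. These two copies of $\A^d$ are therefore inequivalent. Since $\ell(Q_{2d})=d$, the inequality in Corollary \ref{app.c2} cannot be weakened in general, and for even $n$ the bound on $\dim Z$ in Corollary \ref{app.c4} is optimal.
\end{exa}

\end{document}
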